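\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\E}{\mathbb{E}}

\title{Catching butterflies with a sparse net:\\ Almost optimal sparsifying transforms\\ without Fourier structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A butterfly matrix has the wiring of the fast Fourier transform, but its gates are arbitrary and may be learned from data.
We determine the exponent of the time needed to find the large entries of $Ax$ for such a matrix.
For every $N\times N$ unitary butterfly $A$ of bounded radix and coherence $\mu$, and for every vector $x$, our randomized algorithm approximates all entries of $Ax$ to within $\epsilon\|x\|_2$ in $(\mu/\epsilon^2)^{1+\delta}\log^{O(1/\delta)}(N/\epsilon)$ operations, for any $\delta\in(0,1)$, after linear-time preprocessing of the gates.
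This almost matches the number of entries of $x$ that one must read.
When $A$ is flat and well conditioned and $Ax$ is $s$-sparse, the complexity is $\min\{\epsilon^{-2},s^2\}$ up to factors of the same kind.
The lower bound is unconditional, and it holds for small perturbations of the Walsh--Hadamard transform.
Our algorithm also gives almost linear-time sparse approximation in bounded orthonormal product bases, and it applies to Fourier integral operators with analytic phase.
\end{abstract}

\section{Introduction}

A transform is often applied because it concentrates a signal in a few large coefficients.
One would then like to pay for those coefficients rather than for the dimension $N$.
For Fourier transforms, this has been possible since the work of Goldreich and Levin~\cite{GL} and of Kushilevitz and Mansour~\cite{KM}.
The runtime is nearly linear in the sparsity $s$ for the cyclic transform~\cite{GMS,HIKP} and for the Walsh--Hadamard transform~\cite{CI}, and grids of arbitrary dimension are treated in~\cite{KVZ,BKMNYZ,CL}.
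These algorithms use the group structure to separate frequencies.

Results for other transforms are weaker.
Jacobi polynomial transforms admit algorithms that are polynomial in $s$~\cite{GGRRW}, as do tensor products of unitary matrices under a stronger form of access to the input~\cite{SV}.
For bounded orthonormal product bases, the algorithms of~\cite{CIK,CIV} are sublinear in $N$, with the bound in~\cite{CIV} scaling like $s^5$.
None of these families is designed to accommodate a transform that has been learned from data.

This motivated Fuchs, Gross, Krahmer, Kueng, and Mixon~\cite{FGKKM} to ask for sparse transforms that need no algebraic structure.
After preprocessing an arbitrary matrix $A$, they compute the entries of magnitude at least $\epsilon$ in an $s$-sparse product $Ax$, for a unit vector $x$, in $O(sN+\epsilon^{-2}\|A\|_{2\to\infty}^2N\log N)$ operations.
This is a factor of about $N$ slower than a sparse Fourier transform.
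It is natural to ask which feature of the Fourier transform accounts for that factor.

In this paper, we show that the wiring of the fast Fourier transform and the flatness of its entries are enough.
Index the coordinates of $\mathbb{C}^N$ by strings in $[n_1]\times\cdots\times[n_D]$, where $2\leq n_a\leq n$.
A \textbf{butterfly matrix} of radix $n$ is a product $A=B_D\cdots B_1$ in which $B_a$ acts on the $a$th digit alone.
That is, for each value of the other digits, $B_a$ applies some $n_a\times n_a$ matrix, called a \textbf{gate}.
The gates need not be related to one another.
We call $A$ a \textbf{unitary butterfly} if its gates are unitary, and we define its \textbf{coherence} to be $\mu:=N\max_{j,k}|A_{jk}|^2$.
Up to the ordering of coordinates, butterfly matrices include all Cooley--Tukey transforms and all Kronecker products, and they are a standard model for learned fast transforms~\cite{Dao}.
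Their block analogs are the basis of fast algorithms for oscillatory integrals~\cite{MB,CDY}.

\subsection{Our approach}

A sublinear-time algorithm does not see all of $x$, and so we ask for approximate values.

\begin{problem}
\label{prob.main}
Given a butterfly matrix $A$ and $\epsilon\in(0,1)$, preprocess $A$ so that for any $x$, one may quickly list the nonzero entries of a vector $\hat y$ with $\|\hat y-Ax\|_\infty\leq\epsilon\|x\|_2$.
\end{problem}

For every unitary butterfly and every $\delta\in(0,1)$, we solve Problem~\ref{prob.main} in
\begin{equation}
\label{eq.headline}
n\,(\mu/\epsilon^2)^{1+\delta}\log^{O(1/\delta)}(N/\epsilon)
\end{equation}
operations; see Theorem~\ref{thm.main} and Corollary~\ref{cor.unitary}.
Nothing is assumed about $x$, and the sample locations do not depend on $x$.
Conversely, $\Omega(\mu/\epsilon^2)$ samples can be necessary; see Proposition~\ref{prop.samples}.

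We also determine what one gains from a promise that $Ax$ is $s$-sparse.
For flat, well-conditioned butterflies of radix $2$, Theorem~\ref{thm.sparse} shows that the complexity becomes
\[
\min\{\epsilon^{-2},s^2\},
\]
up to an overhead like the one in~\eqref{eq.headline}.
Thus, at the natural threshold $\epsilon\asymp s^{-1/2}$, every such butterfly is almost as fast as the Fourier transform.
At high precision, time nearly linear in $s$ really does require more structure.

Like~\cite{GL,KM,Mansour}, we discover the indices of the large entries one digit at a time.
This search maintains about $\epsilon^{-2}$ candidates.
Estimating each of them takes about $\epsilon^{-2}$ samples, which suggests a cost of $\epsilon^{-4}$.
Without a group, we have no hashing with which to share this work.
We use three observations instead:
\begin{itemize}
\item[(i)]
If the samples are drawn along a random tree, then they can be merged as they pass through the butterfly, whatever the gates may be.
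\item[(ii)]
A prefix of an output index needs a number of merged samples that is proportional to its energy. These numbers sum to about $\epsilon^{-2}$ in each layer, and few shapes of tree are needed to supply them.
\item[(iii)]
The energy of a prefix may hide in rare spikes and cannot be estimated. However, the part that affects the error can be detected by solving the same problem at a coarser accuracy.
\end{itemize}
Algorithm~\ref{alg.main} in Section~\ref{sec.search} combines these observations.
The closest earlier techniques are the pruned Fourier transforms of~\cite{KVZ,BKMNYZ}.
These use filters built from characters, and the almost quadratic algorithm in~\cite{BKMNYZ} has an overhead of the same form as ours.
That paper also proves a conditional quadratic lower bound for one of its subroutines.
As in~\cite{FGKKM}, we boost our estimates by taking medians of means.

To get a sense of~\eqref{eq.headline}, take $D=\sqrt{\log_2N}$ layers of radix $2^D$ with independent Haar-distributed gates.
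A union bound over the gate entries gives $\mu\leq(C\log N)^D=N^{o(1)}$ with high probability.
This transform has more than $N$ free parameters, and yet for $\epsilon\geq N^{-1/2}$, we find its large outputs in $\epsilon^{-2}N^{o(1)}$ operations.
At the other extreme, a unitary matrix with no structure is a butterfly with $D=1$ and $n=N$, and there we do not improve on~\cite{FGKKM}.
We also make no claim to beat specialized Fourier algorithms.

\subsection{Outline}

Section~\ref{sec.trees} introduces a general class of butterflies and analyzes sampling along trees.
Section~\ref{sec.search} presents the algorithm and proves its guarantee.
Section~\ref{sec.lower} treats sparse outputs and proves the lower bounds.
Section~\ref{sec.examples} covers product bases and Fourier integral operators.

\section{Stable butterflies and sample trees}
\label{sec.trees}

Let $\Omega_1,\ldots,\Omega_D$ be probability spaces, and let $n_1,\ldots,n_D\leq n$.
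For $0\leq a\leq D$, put
\[
P_a:=[n_1]\times\cdots\times[n_a],
\qquad
Z_a:=\Omega_{a+1}\times\cdots\times\Omega_D.
\]
Members of $P_a$ are \textbf{prefixes}, and members of $Z_a$ are \textbf{suffixes}.
The prefixes form a tree whose root is the empty string, and $p^-$ denotes the parent of $p$.
Random suffixes are drawn from the product measure.
We write $|\cdot|$ for the Euclidean norm on $\mathbb{C}^r$.

A \textbf{butterfly of rank $r$} consists of measurable weights $w_a(p,z)\in\mathbb{C}^{r\times r}$ for $a\in[D]$, $p\in P_a$ and $z\in Z_{a-1}$, except that the weights with $a=1$ are column vectors.
An input $f\in L^2(Z_0)$ determines \textbf{states} by $f_0:=f$ and
\begin{equation}
\label{eq.states}
f_a(p,z):=\E_{\omega\in\Omega_a}\,w_a\big(p,(\omega,z)\big)\,f_{a-1}\big(p^-,(\omega,z)\big),
\qquad p\in P_a,\quad z\in Z_a.
\end{equation}
The outputs are $f_D(j)$ for $j\in P_D$.
For $z\in Z_a$, let $\|f\|_z$ denote the $L^2$ norm of the slice $f(\cdot,z)$, so that $\E_z\|f\|_z^2=\|f\|^2$.
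Given $\gamma\geq1$, we say the butterfly is \textbf{$\gamma$-stable} if
\begin{itemize}
\item[(S1)]
$\sum_{p\in P_a}|f_a(p,z)|^2\leq\gamma^2\|f\|_z^2$ for every $f$, $a$ and $z\in Z_a$, and
\item[(S2)]
for every $j\in P_D$ and $\omega\in Z_0$, every product of consecutive members of the sequence $w_a((j_1,\ldots,j_a),(\omega_a,\ldots,\omega_D))$, $a=D,\ldots,1$, has operator norm at most $\gamma$.
\end{itemize}
Notice that for fixed $z\in Z_a$, the map $f(\cdot,z)\mapsto f_a(\cdot,z)$ is again a $\gamma$-stable butterfly.
We count as one operation an arithmetic step, a comparison, a draw from some $\Omega_a$, or an evaluation of $f$ or of an entry of a weight.

A butterfly matrix fits this definition with $r=1$ and the uniform measure on $\Omega_a=[n_a]$.
Indeed, put $f:=\sqrt{N}x$, and take the weights in layer $a$ to be $\sqrt{n_a}$ times the gate entries.
Then $\|f\|=\|x\|_2$ and $f_a=\sqrt{n_{a+1}\cdots n_D}\,B_a\cdots B_1x$, and in particular, $f_D=Ax$.

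\begin{lemma}
\label{lem.rescale}
Given a unitary butterfly $A$, one may compute in $O(NDn)$ operations a $1$-stable butterfly with outputs $(Ax)_j/\kappa(j)$, along with the numbers $\kappa(j):=\sqrt{N}\max_k|A_{jk}|$.
\end{lemma}

\begin{proof}
Put $\kappa_0:=1$ and $\kappa_a(p,z):=\max_\omega|w_a(p,(\omega,z))|\,\kappa_{a-1}(p^-,(\omega,z))$.
Each row of a gate is a unit vector, and so $\kappa_a\geq1$.
Also, $\kappa_D=\kappa$, since $\sqrt{N}A_{jk}$ is the product of the weights along the unique path from $k$ to $j$.
Now multiply $w_a(p,(\omega,z))$ by $\kappa_{a-1}(p^-,(\omega,z))/\kappa_a(p,z)$.
The new weights have modulus at most $1$, which gives (S2).
The new states are $f_a/\kappa_a$, and so (S1) follows from the unitarity of the gates.
\end{proof}

For the rest of this section, fix a $\gamma$-stable butterfly, an input with $\|f\|=1$, and a tolerance $\theta\in(0,\gamma]$.
Put
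\[
M:=\gamma^2/\theta^2,
\qquad
\ell:=70+64\log_2M.
\]
For $p\in P_a$, consider the random variable $X_p:=|f_a(p,z)|$ with $z$ a random suffix.
By (S1), we have $\sum_{p\in P_a}\E X_p^2\leq M\theta^2$.
A \textbf{scale} is a power of $2$.
We say $p$ is \textbf{visible} at scale $m$ if
\[
m\,\E\min\Big\{1,\frac{X_p^2}{m^2\theta^2}\Big\}\geq16,
\]
and we say $m$ is \textbf{sufficient} for $p$ if $p$ is visible at no scale $m'\geq m$.
No prefix is visible at a scale greater than $M$.
The following result explains this terminology.

\begin{lemma}
\label{lem.average}
Suppose $m$ is sufficient for $p$.
Let $(U_i,X_i)_{i\in[m]}$ be conditionally independent given a $\sigma$-algebra $\mathcal{F}$, where each $X_i$ has the distribution of $X_p$ and $U_i\in\mathbb{C}^r$ satisfies $|U_i|\leq X_i$.
Then
\[
\E\bigg|\frac1m\sum_{i\in[m]}\big(U_i-\E[U_i\mid\mathcal{F}]\big)\bigg|\leq\ell\theta.
\]
\end{lemma}

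\begin{proof}
Split each $U_i$ according to whether $X_i\leq m\theta$.
Since $p$ is not visible at scale $m$, we have $\E X_p^2\mathbf{1}\{X_p\leq m\theta\}\leq16m\theta^2$.
By conditional independence, the centered average of the small parts has second moment at most $16\theta^2$, and so it contributes at most $4\theta$.

For each scale $m'\geq m$, we have $\mathbb{P}\{X_p>m'\theta\}\leq16/m'$.
Hence, the event $m'\theta<X_p\leq2m'\theta$ contributes at most $32\theta$ to $\E X_p$.
There are at most $1+\log_2M$ scales $m'\leq M$, and the event $X_p>M\theta$ contributes at most $\E X_p^2/(M\theta)\leq\theta$.
The centered average of the large parts therefore contributes at most $2(33+32\log_2M)\theta$.
\end{proof}

Next, fix $z\in Z_a$ and scales $m_0\geq\cdots\geq m_{a-1}\geq m_a:=1$.
A \textbf{sample tree} with this \textbf{profile} has the single node $z$ at level $a$.
Each node $v$ at level $b+1$ has $m_b/m_{b+1}$ children $(\omega,v)$, where the $\omega\in\Omega_{b+1}$ are drawn independently.
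Thus, level $b$ consists of $m_b$ members of $Z_b$, counted with multiplicity.
We evaluate $f$ at level $0$, and then we run~\eqref{eq.states} with each expectation replaced by the average over children.
Denote the result by $\hat f_a(p,z)$.

\begin{lemma}
\label{lem.tree}
Given $p\in P_a$, let $p_b\in P_b$ denote its ancestors, with $p_a=p$.
Suppose $m_b$ is sufficient for $p_b$ for every $b<a$.
Then for a random suffix $z\in Z_a$, it holds that
\[
\E|\hat f_a(p,z)-f_a(p,z)|\leq D\gamma\ell\theta.
\]
\end{lemma}

\begin{proof}
For a node $v$ at level $b$, let $W(v)$ denote the product $w_a\cdots w_{b+1}$ of weights along the path from $(p_b,v)$ to $(p,z)$.
Put $U_v:=W(v)f_b(p_b,v)$, and let $T_b$ denote the average of $U_v$ over level $b$.
Then $T_0=\hat f_a(p,z)$ and $T_a=f_a(p,z)$.

Condition on levels $b+1,\ldots,a$.
The nodes at level $b$ are then independent, and by~\eqref{eq.states}, the conditional expectation of $U_v$ is $U_{v'}$, where $v'$ is the parent of $v$.
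Unconditionally, each $v$ is a random suffix, and $|U_v|\leq\gamma|f_b(p_b,v)|$ by (S2).
Lemma~\ref{lem.average} then gives $\E|T_b-T_{b+1}|\leq\gamma\ell\theta$.
Summing over $b$ gives the result.
\end{proof}

\section{Fast search with sample budgets}
\label{sec.search}

We now state our main result.

\begin{theorem}
\label{thm.main}
Given a $\gamma$-stable butterfly of rank $r$ and $\epsilon,\delta,\eta\in(0,1)$, put
\[
\Lambda:=\Big\lceil C_0\gamma D\log\frac{2n}{\epsilon\eta}\Big\rceil,
\]
and let $\beta$ denote the least power of $2$ that is at least $\Lambda^{C_1/\delta}$, where $C_0$ and $C_1$ are large absolute constants.
For every $f\in L^2(Z_0)$, Algorithm~\ref{alg.main} with $\rho=\epsilon$ performs at most
\[
nr^2\,\epsilon^{-2-\delta}\Lambda^{O(1/\delta)}
\]
operations, and with probability at least $1-\eta$, its output satisfies
\[
\max_{j\in P_D}|\hat y(j)-f_D(j)|\leq\epsilon\|f\|.
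\]
The points at which $f$ is evaluated can be drawn without knowledge of $f$ or of the weights.
\end{theorem}

\begin{algorithm}[t]
\SetAlgoLined
\DontPrintSemicolon
\KwData{A $\gamma$-stable butterfly, input $f$, accuracy $\rho$, and global parameters $\Lambda,\beta$}
\KwResult{Entrywise approximation $\hat y$ of $f_D$ to within $\rho\|f\|$}
\medskip
Put $\theta:=\rho/\Lambda^5$ and $M:=\gamma^2/\theta^2$\;
\medskip
\textit{Budget step}\;
Mark the empty prefix at every scale $m\in[\beta,M]$\;
\For{each $a\in[D]$, each scale $m\in[\beta,M]$, and each of $\Lambda$ trials}{
Draw independent suffixes $z_1,\ldots,z_m\in Z_a$\;
Recursively compute approximations $g_i$ of $f_a(\cdot,z_i)$ with accuracy $\theta\sqrt{m}/4$\;
Mark at scale $m$ the (at most) $\lfloor4M/m\rfloor$ prefixes $p$ with the largest nonzero values of $\sum_i|g_i(p)|^2$, along with their ancestors\;
}
Define the \textbf{budget} of any prefix to be the least of $\beta,\beta^2,\ldots$ that exceeds every scale at which it is marked\;
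\medskip
\textit{Search step} (each $\hat f_a(p,z)$ uses the budgets of $p_0,\ldots,p_{a-1}$ as its profile)\;
Put $L_0:=P_0$\;
\For{$a=1,\ldots,D$}{
For each unmarked child $p$ of a member of $L_{a-1}$, compute the median of $\Lambda$ independent averages of $|\hat f_a(p,z)|$, each over $\beta$ random suffixes $z$\;
Let $L_a$ consist of all marked children of members of $L_{a-1}$, together with the (at most) $\lfloor M\rfloor$ unmarked children with the largest medians\;
}
For each $j\in L_D$, output the center $\hat y(j)$ of $\Lambda$ independent copies of $\hat f_D(j)$\;
\caption{Fast sparsifying transform for a stable butterfly\label{alg.main}}
\end{algorithm}

In Algorithm~\ref{alg.main}, entries that are not output equal zero.
The \textbf{center} of a list of vectors is a member of the list about which the smallest ball contains more than half of the list.
If more than half of the list is within $t$ of some vector, then this ball has radius at most $2t$, and so the center is within $3t$ of that vector.

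\begin{proof}[Proof of Theorem~\ref{thm.main}]
We keep $\Lambda$ and $\beta$ fixed throughout the recursion.
A call with accuracy $\rho\in[\epsilon,\gamma]$ makes calls with accuracy $\theta\sqrt{m}/4\in[2\rho,\gamma]$, provided $C_1$ is large.
Hence the recursion terminates, and we may argue by induction along it.
Every call has $M\leq\Lambda^{12}/\rho^2\leq\Lambda^{12}/\epsilon^2$.
By taking $C_0$ large, we therefore have
\begin{equation}
\label{eq.Lambda}
\Lambda\geq\max\{32,D+1,\gamma,\ell\},
\qquad
e^{-\Lambda/16}\leq\min\Big\{\eta,\frac{1}{8M},\frac{1}{3\Lambda^2n^D}\Big\}.
\end{equation}
We claim that every call has error at most $\rho$ times the norm of its input, except with probability $e^{-\Lambda/16}$.
The algorithm commutes with multiplying $f$ by a positive scalar, and the case $\|f\|=0$ is trivial, so we may assume $\|f\|=1$.

\medskip\noindent\textit{The budgets are sufficient.}
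Suppose $p\in P_a$ with $a\geq1$ is visible at a scale $m\in[\beta,M]$, and consider one trial for this $a$ and $m$.
The variables $\min\{1,|f_a(p,z_i)|^2/(m\theta)^2\}$ are independent and lie in $[0,1]$, and their sum has mean at least $16$.
By Chebyshev's inequality, the sum is at least $8$ except with probability $1/4$.
By Markov's inequality, $\sum_i\|f\|_{z_i}^2\leq8m$ except with probability $1/8$.
By induction and~\eqref{eq.Lambda}, all $m$ recursive calls succeed except with probability $1/8$.

Suppose all three events occur.
Put $u:=m\theta/\sqrt2$, and for $p'\in P_a$, define
\[
Q(p'):=\Big(\sum_{i\in[m]}|f_a(p',z_i)|^2\Big)^{1/2},
\qquad
\hat Q(p'):=\Big(\sum_{i\in[m]}|g_i(p')|^2\Big)^{1/2}.
\]
Then $|\hat Q(p')-Q(p')|\leq(\theta\sqrt{m}/4)\sqrt{8m}=u$ for every $p'$, while $Q(p)\geq4u$.
Thus, $\hat Q(p')\geq\hat Q(p)$ implies $Q(p')\geq2u$.
Since (S1) gives $\sum_{p'}Q(p')^2\leq8m\gamma^2$, there are at most $4M/m$ such $p'$, and so $p$ is marked.

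Each trial therefore marks $p$ with probability at least $1/2$.
There are at most $\Lambda^2n^D$ pairs $(p,m)$.
Except with probability $\Lambda^2n^D2^{-\Lambda}$, every prefix is then marked at every scale $m\geq\beta$ at which it is visible.
In this event, the budget of every prefix is sufficient for it.
We condition on such an outcome of the budget step.

\medskip\noindent\textit{The search succeeds.}
Since marks are inherited by ancestors, budgets do not increase along a path of prefixes, and so they form a valid profile.
By Lemma~\ref{lem.tree}, each estimate $\hat f_a(p,z)$ has mean error at most $\Lambda^3\theta$.
If $p$ is unmarked, then $\beta$ is sufficient for $p$.
By Lemma~\ref{lem.average}, each average in the search step then estimates $\E X_p$ with mean error at most $2\Lambda^3\theta$.
The inequalities of Markov and Hoeffding imply that, except with probability $e^{-\Lambda/8}$, the median has error at most
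\[
8\Lambda^3\theta=\frac{8\rho}{\Lambda^2}\leq\frac{\rho}{4\gamma}.
\]
Similarly, each center has error at most $12\Lambda^3\theta\leq\rho$ except with probability $e^{-\Lambda/8}$.
There are at most $2\Lambda n^D$ medians and centers.
By~\eqref{eq.Lambda}, the failure probabilities so far sum to at most $e^{-\Lambda/16}$.

Suppose nothing fails, and take any $j$ with $|f_D(j)|\geq\rho$.
Let $p\in P_a$ be a prefix of $j$, and assume inductively that $p^-\in L_{a-1}$.
Iterating~\eqref{eq.states} and applying (S2) gives $\E X_p\geq\rho/\gamma$.
If $p$ is marked, then $p\in L_a$.
Otherwise, every $p'$ whose median is at least that of $p$ satisfies $\E X_{p'}\geq\rho/(2\gamma)$.
By (S1), there are at most $4\gamma^4/\rho^2\leq M$ such $p'$, and so again $p\in L_a$.
Hence $j\in L_D$.
Every omitted entry is therefore smaller than $\rho$, which proves the claim.

\medskip\noindent\textit{The search is fast.}
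The following bounds hold for every outcome.
At most $4\Lambda^3M/m$ prefixes are marked at scale $m$.
A prefix with budget $m\geq\beta^2$ is marked at some scale that is at least $m/\beta$, and so
\begin{equation}
\label{eq.count}
\#\{p:\text{$p$ has budget $m$}\}\leq\frac{8\Lambda^3M\beta}{m},
\qquad m\geq\beta^2.
\end{equation}
Also, $|L_a|\leq9\Lambda^3M$.
The budgets take at most $1+\log_\beta M$ values, and profiles are monotone.
The number of possible profiles of a given length is therefore at most
\begin{equation}
\label{eq.profiles}
(D+1)^{\log_\beta M}\leq M^{\delta/2}.
\end{equation}

We use the same suffixes $z$ for all candidates at level $a$.
For each such $z$, we draw one sample tree for each possible profile, and all candidates with that profile share this tree.
Our analysis did not require independence between candidates.
This choice also makes the sample locations independent of $f$ and of the weights.

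Each tree has at most $\beta M$ leaves.
Passing from level $b$ to level $b+1$ takes $m_b$ multiplications by a weight for each distinct prefix of length $b+1$ among the candidates that use the tree.
If $m_b=\beta$, then we bound the number of these prefixes by the number of candidates, which is at most $9n\Lambda^3M$.
Otherwise, their parents have budget $m_b\geq\beta^2$, and~\eqref{eq.count} bounds their number by $8n\Lambda^3M\beta/m_b$.
In both cases, the level takes at most $9n\Lambda^3M\beta$ multiplications.
The search uses at most $\Lambda^2\beta$ suffixes $z$, and sorting and looking up prefixes costs a factor of $\Lambda^{O(1)}$.
By~\eqref{eq.profiles}, the search step costs
\[
nr^2\beta^2\Lambda^{O(1)}M^{1+\delta/2}\leq K\rho^{-2-\delta},
\qquad K:=nr^2\beta^2\Lambda^{C},
\]
where $C$ is an absolute constant that does not depend on $C_1$.

\medskip\noindent\textit{The recursion is fast.}
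After enlarging $C$, the worst-case cost $T(\rho)$ satisfies
\[
T(\rho)\leq K\rho^{-2-\delta}+\Lambda^C\sum_{\text{scales }m\in[\beta,M]}m\,T\Big(\frac{\rho\sqrt{m}}{4\Lambda^5}\Big).
\]
Assume inductively that $T(\rho')\leq2K(\rho')^{-2-\delta}$ for the recursive calls.
There are at most $\Lambda$ scales in the sum, and so the last term is at most
\[
2K\rho^{-2-\delta}\cdot\Lambda^{C+1}(4\Lambda^5)^3\beta^{-\delta/2}.
\]
For large $C_1$, this is at most $K\rho^{-2-\delta}$.
Thus $T(\rho)\leq2K\rho^{-2-\delta}$, and $K=nr^2\Lambda^{O(1/\delta)}$.
\end{proof}

\begin{corollary}
\label{cor.unitary}
Let $A$ be a unitary butterfly of radix $n$ and coherence $\mu$.
After $O(NDn)$ operations of preprocessing, Problem~\ref{prob.main} can be solved for each $x$, with probability at least $1-1/N$, in $n(\mu/\epsilon^2)^{1+\delta}\log^{O(1/\delta)}(N/\epsilon)$ operations.
\end{corollary}

\begin{proof}
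Apply Theorem~\ref{thm.main} with accuracy $\epsilon/\sqrt\mu$ to the butterfly from Lemma~\ref{lem.rescale}.
Then multiply the $j$th output by $\kappa(j)\leq\sqrt\mu$.
\end{proof}

\section{Sparse outputs and lower bounds}
\label{sec.lower}

We start by observing that the dependence on $\mu/\epsilon^2$ in Corollary~\ref{cor.unitary} is almost optimal.

\begin{proposition}
\label{prop.samples}
Take $\epsilon\leq1/2$ and powers of two $\mu$ and $N\geq\mu/\epsilon^2$.
There is a unitary butterfly of radix $2$ and coherence $\mu$ for which solving Problem~\ref{prob.main} with probability $2/3$ requires reading $\Omega(\mu/\epsilon^2)$ entries of $x$, regardless of preprocessing.
\end{proposition}

\begin{proof}
Let $A$ be block diagonal, with $\mu$ Walsh--Hadamard blocks.
Choose a random block, a random set of $t:=\lceil4\epsilon^2N/\mu\rceil$ coordinates in it, and a random sign.
Let $x$ equal this sign times $t^{-1/2}$ on that set, and let it vanish elsewhere.
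The first output of the chosen block has magnitude at least $2\epsilon$, while the other blocks vanish, and so a solution reveals the sign.
However, $k$ adaptive reads all return zero with probability at least $1-kt/N\geq1-5k\epsilon^2/\mu$.
\end{proof}

Next, we consider sparse outputs.
Call a butterfly matrix of radix $2$ \textbf{regular} if each $B_a\cdots B_1$ has its singular values in $[1/2,2]$, and each product of $k$ consecutive factors has entries of modulus at most $2^{1-k/2}$.
For example, every unitary butterfly of radix $2$ whose gate entries have equal modulus is regular.
A regular butterfly is $2$-stable, and so Theorem~\ref{thm.main} applies without preprocessing.
A \textbf{probe} reads one entry of $x$ or one entry of a gate.
Let $\sigma_s(y)$ denote the $\ell_2$ distance from $y$ to the set of $s$-sparse vectors.

\begin{theorem}
\label{thm.sparse}
Take $s\in\mathbb{N}$ and $\epsilon,\delta\in(0,1)$, and put $k:=\min\{1/\epsilon,s\}$.
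\begin{itemize}
\item[(a)]
For every regular butterfly $A$ and every $x$, one may compute $\hat y$ such that
\[
\|\hat y-Ax\|_2\leq2\sigma_s(Ax)+\epsilon\|x\|_2
\]
with probability at least $1-1/N$ in $s^{2+\delta}\log^{O(1/\delta)}(N/\epsilon)$ operations.
Consequently, if $Ax$ is $s$-sparse, then Problem~\ref{prob.main} can be solved in $k^{2+\delta}\log^{O(1/\delta)}(N/\epsilon)$ operations without preprocessing.
\item[(b)]
For large $k$, there exists $N$ with $\log N=O(\log^2k)$ for which the following holds.
Every algorithm without preprocessing that solves Problem~\ref{prob.main} with probability $2/3$ whenever $A$ is regular and $Ax$ is $s$-sparse must make $\Omega(k^2/\log^6k)$ probes in the worst case.
\end{itemize}
\end{theorem}

The matrices we use for (b) are within $O(1/\log k)$ of the Walsh--Hadamard matrix in operator norm, although they are not exactly orthogonal.
Part (a) follows from Theorem~\ref{thm.main} by the standard device of iterative hard thresholding.

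\begin{proof}[Proof of Theorem~\ref{thm.sparse}(a)]
We may assume $s\leq N$.
Let $H_s$ keep the $s$ largest entries of a vector.
For any $u$ and $y$,
\begin{equation}
\label{eq.threshold}
\|y-H_su\|_2\leq\sigma_s(y)+3\sqrt{s}\,\|u-y\|_\infty.
\end{equation}
Indeed, put $t:=\|u-y\|_\infty$.
The kept entries contribute at most $\sqrt{s}\,t$.
Each of the $s$ largest entries of $y$ that is discarded can be paired with a kept entry outside of the $s$ largest, and it exceeds that entry in modulus by at most $2t$.
Hence the discarded entries contribute at most $\sigma_s(y)+2\sqrt{s}\,t$.

Put $y:=Ax$ and initialize $\hat y:=0$.
Apply Theorem~\ref{thm.main} to $x-A^{-1}\hat y$ with accuracy $1/(12\sqrt{s})$, add the result to $\hat y$, and apply $H_s$.
Since $\|A^{-1}\|\leq2$, inequality~\eqref{eq.threshold} shows that an error $e=\|y-\hat y\|_2$ becomes at most $\sigma_s(y)+e/2$.
Thus, $\lceil\log_2(2/\epsilon)\rceil$ rounds suffice, and we divide the failure probability among them.
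Each entry of $A^{-1}$ is a product of $D$ entries of inverse gates, and so each sample of $x-A^{-1}\hat y$ costs $s\log^{O(1)}N$ operations.
This gives the first claim.
For the second, run the faster of this algorithm and Algorithm~\ref{alg.main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sparse}(b)]
Let $h$ be the largest integer for which $q:=2^h$ satisfies $24qh^{5/2}\leq k$.
We will show that $q^2/(30h)$ probes are not enough.
Put $G:=\mathbb{F}_2^h$, $\chi_c(b):=(-1)^{c^\top b}$, $N:=q^{h+1}$, $\alpha:=(hq)^{-1/2}$ and $\sigma:=h^{-2}$.
Draw independent standard Gaussians $g_z$ for $z\in G$, and $g_{a,c,z}$ for $a\in[h]$, $c\in G\setminus\{0\}$ and $z\in G^{h+1-a}$.

\medskip\noindent\textit{The instance.}
Start with the Walsh--Hadamard butterfly on $G^{h+1}$, and group its layers into $h+1$ stages, one for each copy of $G$.
At the end of stage $a\leq h$, divide the state with prefix $(0,\ldots,0,c)$, $c\neq0$, and suffix $z$ by $1+\sigma g_{a,c,z}$.
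We absorb this division into the last gate of the stage, and we call the result $A$.
Define the input $f=\sqrt{N}x$ to be $u_0$, where
\begin{equation}
\label{eq.instance}
u_h(z):=\sigma\alpha g_z,
\qquad
u_{a-1}(b,z):=u_a(z)+\alpha\sum_{c\neq0}(1+\sigma g_{a,c,z})\chi_c(b).
\end{equation}
After stage $a$, the state at the zero prefix is $u_a$.
The state at $(0,\ldots,0,c)$ is the constant $\alpha$, which later stages map to a single output.
Thus, $Ax$ has at most $(h+1)q\leq s$ nonzero entries, and
\[
(Ax)_0=\frac{\sigma\alpha}{q}\sum_{z\in G}g_z.
\]

There are $2^{O(h^2)}$ Gaussians, and so with probability $1-o(1)$, every divisor is $1+O(1/h)$.
Each path meets at most one divisor.
Moreover, gates that follow a divisor act under a nonzero prefix, and so they can be postponed to the end.
Each $B_a\cdots B_1$ therefore has the form $U\Sigma V$ with $U$ and $V$ orthogonal and $\Sigma$ diagonal with entries $1+O(1/h)$.
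Also, $\|Ax\|_2^2\leq1+\sigma^2\alpha^2q^{-1}\sum_zg_z^2$.
Overall, with probability at least $9/10$, the butterfly $A$ is regular and $\|x\|_2\leq3$.

\medskip\noindent\textit{A direction that the probes cannot see.}
Fix the randomness of the algorithm, and stop it after $q^2/(30h)$ probes.
Each probe reveals at most one linear functional of the Gaussians.
Given the transcript, the Gaussians are therefore distributed as a standard Gaussian on the affine subspace that is consistent with it.
This holds for adaptive probes, since each probe is determined by the previous answers.

Assign each Gaussian and each entry of $f$ to the \textit{slice} given by its last coordinate in $G$.
By~\eqref{eq.instance}, an entry of $f$ depends only on the Gaussians in its slice.
At least $q/2$ slices receive at most $t:=q/(15h)$ probes.
For each such slice $z_0$, we will construct a perturbation of its Gaussians that increases $g_{z_0}$ by $1$, has squared norm at most $2$, and changes no probed value.

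We work down from $a=h$ to $a=1$.
Say an entry of $f$ is \textit{below} $z$ if its index has suffix $z$.
Suppose $u_a(z)$ has changed by $\sigma\alpha\Delta$.
If no probed entry is below $z$, then we leave every $g_{a,c,z}$ alone.
Otherwise, select $b^*\in G$ so that $(b^*,z)$ has the most probed entries below it.
Let $U$ denote the set of $c\neq0$ for which $g_{a,c,z}$ was not probed, so that $|U|\geq q-1-t\geq q/2$.
For each $c\in U$, subtract $\Delta\chi_c(b^*)/|U|$ from $g_{a,c,z}$.
Then $u_{a-1}(b,z)$ changes by
\[
\sigma\alpha\Delta\bigg(1-\frac{1}{|U|}\sum_{c\in U}\chi_c(b+b^*)\bigg).
\]
This vanishes for $b=b^*$.
For $b\neq b^*$, the sum over all of $G$ is zero, and so the factor in parentheses has modulus at most $1+2(t+1)/q\leq1+1/h$.
Hence $|\Delta|\leq e$ throughout.
We treat at most $th$ pairs $(a,z)$, and each adds $\Delta^2/|U|\leq15/q$ to the squared norm.
Together with $g_{z_0}$, the total is at most $2$.

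A change propagates only through choices $b\neq b^*$.
Each such choice at least halves the number of probed entries below the current suffix.
Since $t<2^h$, no change reaches a probed entry of $f$, as desired.

\medskip\noindent\textit{Conclusion.}
Sum these perturbations over the $J\geq q/2$ lightly probed slices.
The sum has squared norm at most $2J$, and it changes $(Ax)_0$ by $\sigma\alpha J/q$.
Given the transcript, $(Ax)_0$ is therefore Gaussian with standard deviation at least
\[
\frac{\sigma\alpha J/q}{\sqrt{2J}}\geq\frac{\sigma\alpha}{2\sqrt{q}}=\frac{1}{2qh^{5/2}}\geq\frac{12}{k}\geq12\epsilon.
\]
Any estimate is then within $3\epsilon$ of $(Ax)_0$ with probability at most $1/5$.
A correct algorithm within our limit on probes would achieve this with probability at least $\frac{9}{10}\cdot\frac23$, a contradiction.
\end{proof}

\section{Product bases and Fourier integral operators}
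\label{sec.examples}

In this section, we apply Theorem~\ref{thm.main} to two more families of transforms.
First, let $\phi_{a,1},\ldots,\phi_{a,n}$ be bounded orthonormal functions on $\Omega_a$ with known suprema, and put $\phi_j(\omega):=\prod_a\phi_{a,j_a}(\omega_a)$.

\begin{corollary}
\label{cor.product}
Take $s\in\mathbb{N}$, $K\geq1$ and $\tau,\delta\in(0,1)$.
Given $f\in L^2(Z_0)$, let $E_s$ denote its distance to the set of $s$-term combinations of those $\phi_j$ with $\|\phi_j\|_\infty\leq K$.
With probability at least $2/3$, one may find such a combination $g$ with $\|f-g\|\leq E_s+\tau\|f\|$ in
\[
n\,(K^2s/\tau^2)^{1+\delta}\Lambda^{O(1/\delta)}
\]
operations, where $\Lambda=O(D\log(2nKs/\tau))$.
\end{corollary}

\begin{proof}
Use the weights $\overline{\phi_{a,j_a}(\omega_a)}/\|\phi_{a,j_a}\|_\infty$.
Each supremum is at least $1$, and so Bessel's inequality shows that this butterfly is $1$-stable.
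Its outputs are $\langle f,\phi_j\rangle/\|\phi_j\|_\infty$.
Apply Theorem~\ref{thm.main} with accuracy $\tau/(3K\sqrt{s})$, discard the indices with $\|\phi_j\|_\infty>K$, undo the scaling, and use~\eqref{eq.threshold}.
\end{proof}

For comparison, the runtime in~\cite{CIV} scales like $s^5+s^3n$.
That guarantee is uniform over $f$ and logarithmic in the precision, which ours is not.

Second, fix $d$, a power of two $R$, and $N:=R^d$.
Let $\xi$ and $t$ range over the centers of the dyadic cubes of side $1/R$ in $[0,1]^d$, and consider
\[
A_{\xi t}:=N^{-1/2}e^{iR\Phi(\xi,t)}.
\]
We assume that $\Phi$ is real valued and analytic near $[0,1]^d\times[0,1]^d$, and that
\begin{equation}
\label{eq.nondegenerate}
|\nabla_\xi\Phi(\xi,t)-\nabla_\xi\Phi(\xi,t')|\geq c|t-t'|
\end{equation}
for some $c>0$, all $\xi$ near $[0,1]^d$, and all $t,t'\in[0,1]^d$.
We also assume that Taylor polynomials of $\Phi(\cdot,t)$ of degree $q$ can be computed in $q^{O(1)}$ operations, and we count an exponential as one operation.
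Below, constants may depend on $d$ and $\Phi$.

\begin{corollary}
\label{cor.fio}
For every $x$, one may compute $\hat y$ with $\|\hat y-Ax\|_\infty\leq\epsilon\|x\|_2$, with probability at least $1-1/N$, in $\epsilon^{-2-\delta}\log^{O(1/\delta)}(N/\epsilon)$ operations and without preprocessing.
\end{corollary}

The factorization we use is a Taylor series version of those in~\cite{MB,CDY}; see~\cite{BBM} for a related stability analysis.
Our proof of (S1) follows H\"ormander's $L^2$ estimate for oscillatory integrals~\cite{Hormander}.

\begin{proof}[Proof of Corollary~\ref{cor.fio}]
Fix a large constant $a_0$; we may assume $R\geq2^{a_0}$.
We index the levels by $a=0,a_0,a_0+1,\ldots,\log_2R$, so that the radix is bounded.
At level $a$, a prefix is a dyadic cube $p$ of side $2^{-a}$ with center $\xi_p$, and a suffix is a dyadic cube $z$ of side $2^a/R$ with center $t_z$.
Put $f:=\sqrt{N}x$ and
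\[
F_z(\xi):=\E_{t\in z}\,e^{iR(\Phi(\xi,t)-\Phi(\xi,t_z))}f(t),
\]
where we average over the $2^{ad}$ grid points in $z$.
For $a\geq a_0$, let $\Delta_p\subseteq\mathbb{C}^d$ denote the polydisc of radius $2^{-a}$ about $\xi_p$.
We take the state at $(p,z)$ to be the sequence in $\ell_2$ of Taylor coefficients of $F_z$ in the variable $2^a(\xi-\xi_p)$.
Its norm is at most $\sup_{\Delta_p}|F_z|$.
At level $0$, the state is the constant $f(t)$.
At the last level, the constant coefficient equals $(Ax)_{\xi_p}$ up to a known phase.

The weight from $(p,z)$ to $(p',z')$ restricts a function to $\Delta_{p'}$ and multiplies it by
\[
e^{iR(\Phi(\xi,t_z)-\Phi(\xi,t_{z'}))}.
\]
Products of consecutive weights have the same form.
If $p'$ has level $a'$, then the phase here is real for real $\xi$ and has gradient $O(2^{a'})$, and so the multiplier is bounded on $\Delta_{p'}$.
For $a\geq a_0$, the polydisc $\Delta_{p'}$ lies in the concentric polydisc $\frac34\Delta_p$, on which a function is bounded by a constant times the norm of its coefficients.
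This gives (S2).

For (S1), the mean value inequality on the doubled polydiscs, which have bounded overlap, gives
\begin{equation}
\label{eq.mean value}
\sum_p\sup_{\Delta_p}|F_z|^2\leq C2^{ad}\sup_{\|v\|_\infty\leq2^{1-a}}\int\psi(u)|F_z(u+iv)|^2\,du.
\end{equation}
Here, $\psi\geq0$ is a fixed smooth cutoff that equals $1$ near $[0,1]^d$ and is supported where~\eqref{eq.nondegenerate} holds.
Put $\Psi_t:=\Phi(\cdot,t)-\Phi(\cdot,t_z)$ and $\alpha_t(u):=e^{iR(\Psi_t(u+iv)-\Psi_t(u))}$.
Since $R|v||t-t_z|=O(1)$, each derivative of $\alpha_t$ is bounded.
By~\eqref{eq.nondegenerate}, integrating by parts $d+1$ times gives
\[
\bigg|\int\psi(u)\,\alpha_t(u)\overline{\alpha_{t'}(u)}\,e^{iR(\Phi(u,t)-\Phi(u,t'))}\,du\bigg|\leq\frac{C}{(1+R|t-t'|)^{d+1}}.
\]
The right-hand side has bounded sum over grid points $t'$.
By Schur's test, the integral in~\eqref{eq.mean value} is then at most $C2^{-2ad}\sum_{t\in z}|f(t)|^2=C2^{-ad}\|f\|_z^2$.
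This gives (S1).

It remains to make the rank finite.
Let $\Pi$ keep the coefficients of degree less than $q$, and replace each weight $W$ by $\Pi W\Pi$.
The containment $\Delta_{p'}\subseteq\frac34\Delta_p$ gives $\|W(I-\Pi)\|\leq C(4/5)^q$ for every nonempty product $W$ of consecutive weights.
For $V_k:=W_k\Pi W_{k-1}\cdots\Pi W_1$, we have
\[
V_k=W_k\cdots W_1-\sum_{i<k}W_k\cdots W_{i+1}(I-\Pi)V_i.
\]
Take $q:=\lceil C'\log(N/\epsilon)\rceil$ with $C'$ large.
By induction on $k$, each $V_k$ is bounded and lies within $\epsilon/(2N)$ of $W_k\cdots W_1$.
Each new state is therefore within $\epsilon\|f\|_z/(2N)$ of the truncation of the old one.
Since each level has at most $N$ prefixes, the new butterfly is $O(1)$-stable.
It has rank at most $q^d$, and each of its weights can be computed in $q^{O(1)}$ operations.
The result then follows from Theorem~\ref{thm.main} with accuracy $\epsilon/2$.
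\end{proof}

\end{document}
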